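\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\dom}{\operatorname{dom}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of norm resolvent convergence for Schr\"odinger operators with $\delta'$-like potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a real integrable function of compact support. Golovaty and Hryniv proved that the operators
\[
   S_\eps=-\frac{\rmd^2}{\rmd x^2}+\frac1{\eps^2}V\Bigl(\frac x\eps\Bigr)
\]
converge in the norm resolvent sense as $\eps\to0$. The limit is a transmitting point interaction if $V$ is resonant, and a pair of decoupled Dirichlet operators otherwise. We give a short proof of this theorem that uses only the Sobolev inequality on a half-line and variation of constants. No approximate solution is constructed and no resolvent is computed. The proof gives the rate $\eps^{1/2}$ in the resonant case and $\eps$ in the non-resonant case, and both rates are exact unless $V=0$.
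\end{abstract}

\section{Introduction}

Let $V\in L_1(\Real)$ be real-valued and vanish outside $[-1,1]$. We are concerned with the limit, as $\eps\to0+$, of the Schr\"odinger operators
\begin{equation}\label{eq:Seps}
   S_\eps=-\frac{\rmd^2}{\rmd x^2}+\frac1{\eps^2}V\Bigl(\frac x\eps\Bigr)
\end{equation}
in $L_2(\Real)$. Any other compact support reduces to this one, since replacing $V$ by $L^2V(L\,\cdot\,)$ and $\eps$ by $L\eps$ leaves \eqref{eq:Seps} unchanged.

The interest in this family comes from the problem of giving a meaning to the potential~$\delta'$. Indeed, $\eps^{-2}V(x/\eps)$ tends to $\delta'(x)$ as a distribution when $\int V\,\rmd\xi=0$ and $\int\xi V\,\rmd\xi=-1$. \v{S}eba~\cite{Seba} asserted that the limiting barrier is always impenetrable. Christiansen et al.~\cite{Christiansen} then found step potentials that do transmit in the limit, and Golovaty and Man'ko~\cite{GM} related this effect to a Neumann problem on the support of~$V$. The same dichotomy arose in the theory of thin waveguides~\cite{ACF,CE}, where it was established for exponentially decaying potentials of non-zero mean.

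For all integrable $V$ of compact support, the question was settled by Golovaty and Hryniv~\cite{GH}. Call $V$ \emph{resonant} if the problem
\begin{equation}\label{eq:Neumann}
   -u''+Vu=0\quad\text{on }(-1,1),\qquad u'(-1)=u'(1)=0
\end{equation}
has a non-trivial solution, and in that case put $\theta=u(1)/u(-1)$. Let $S(\theta)$ and $S_-\oplus S_+$ act as $y\mapsto-y''$ on the functions of $W_2^2(\Real\setminus\{0\})$ that satisfy, respectively,
\begin{equation}\label{eq:interface}
   y(0+)=\theta y(0-),\qquad \theta y'(0+)=y'(0-)
\end{equation}
and $y(0-)=y(0+)=0$. Set $S_0=S(\theta)$ if $V$ is resonant and $S_0=S_-\oplus S_+$ if it is not. The main result of~\cite{GH} is that $S_\eps\to S_0$ in the norm resolvent sense, and the proof there bounds the difference of the resolvents by $C\eps^{1/2}$. Our purpose is to prove this result more simply.

The method of~\cite{GH} is to build an approximate solution of the resolvent equation. One inserts solutions of auxiliary problems into $(-\eps,\eps)$, estimates the resulting jumps, removes them by a corrector, and bounds the residual. The construction is carried out once for each of the two cases. The shortest version known to us is due to Golovaty~\cite{G12}, who also allows a $\delta$-like term; it has the same steps. The method was extended to the Faddeev--Marchenko class in~\cite{GH13} with the help of Jost solutions. We do not consider non-compact supports here. A second method is to write the resolvent down and expand it. This is done in~\cite{ACF,CE} by means of low-energy expansions, and by Cacciapuoti~\cite{C19}, for bounded potentials on graphs, by means of a Kre\u{\i}n formula.

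We work instead with the exact solution $y_\eps=(S_\eps-z)^{-1}f$. The key observation is that its Cauchy data at $x=\pm\eps$ are bounded \emph{a priori}: self-adjointness controls $y_\eps$ in $L_2$, and for $|x|>\eps$ the equation contains no potential. With this bound, a single variation of constants shows that $y_\eps$ almost satisfies the limiting conditions. On each of the half-lines $\pm x>\eps$, the error $y_\eps-(S_0-z)^{-1}f$ is a multiple of one exponential, so only two numbers are left to estimate.

The tools are classical and have been used in this problem before. The solutions $u$ and $v$ below and the Sobolev bounds for $(S_0-z)^{-1}f$ come from~\cite{GH}; see also~\cite[Section~2]{G13}, where variation of constants is applied to the auxiliary problems. Exponentials whose amplitudes solve a $2\times2$ system occur in~\cite{C11}, where the amplitudes are shown to be $O(\eps)$ in the non-resonant case. Our contribution is the use of the a priori bound for $y_\eps$, which makes both the approximate solutions and the resolvent formulae unnecessary.

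The whole proof is contained in sections~\ref{sec:res} and~\ref{sec:nonres}, which treat the resonant and non-resonant cases. In section~\ref{sec:exact} we check that the rates obtained are exact. The last section specializes the result to $\delta'$-like potentials and gives an example.

\medskip
\noindent\emph{Notation and standard facts.}
We write $\|\cdot\|$ for the norm in $L_2(\Real)$ and for the operator norm. The domain of $S_\eps$ consists of all $y\in L_2(\Real)$ such that $y$ and $y'$ are locally absolutely continuous and $-y''+\eps^{-2}V(\cdot/\eps)y\in L_2(\Real)$. The operators $S_\eps$, $S_-\oplus S_+$ and $S(\theta)$, with $\theta$ real and non-zero, are self-adjoint; see \cite[Chapter~9]{Teschl} and~\cite{AGHH}. We also use the Sobolev inequality
\begin{equation}\label{eq:Sobolev}
   \sup_J\bigl(|g|+|g'|\bigr)\le c\bigl(\|g\|_{L_2(J)}+\|g''\|_{L_2(J)}\bigr)
\end{equation}
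on a half-line $J$. By translation and reflection, $c$ is the same for all half-lines.

\section{Resonant Case}\label{sec:res}

We begin with a lemma that holds whether or not $V$ is resonant. Let $u$ and $v$ be the solutions of $-w''+Vw=0$ with
\[
   u(-1)=1,\quad u'(-1)=0,\qquad v(-1)=0,\quad v'(-1)=1.
\]
They are real, belong to $C^1[-1,1]$, and satisfy $uv'-u'v=1$. The potential is resonant exactly when $u'(1)=0$, and then $u(1)=\theta$ and $v'(1)=\theta^{-1}$.

Fix a non-real $z$ and write $z=k^2$ with $\Im k>0$. For $0<\eps\le1$ and $\|f\|\le1$, put
\[
   y_\eps=(S_\eps-z)^{-1}f,\qquad y=(S_0-z)^{-1}f,\qquad d=y_\eps-y .
\]
From now on, the constants implied by $O(\cdot)$ depend only on $V$ and~$z$.

\begin{lem}\label{lem:main}
\textup{(i)} The functions $y_\eps$, $y_\eps'$ are $O(1)$ for $|x|\ge\eps$, and $y$, $y'$ are $O(1)$ for $x\ne0$. Moreover, for $0<x\le\eps$,
\begin{equation}\label{eq:y}
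   y(\pm x)=y(0\pm)+O(\eps),\qquad y'(\pm x)=y'(0\pm)+O(\eps^{1/2}).
\end{equation}
\textup{(ii)} We have
\begin{align}
   y_\eps(\eps\xi)&=u(\xi)\,y_\eps(-\eps)+O(\eps),\qquad |\xi|\le1,\label{eq:value}\\
   \eps y_\eps'(\eps)&=u'(1)\,y_\eps(-\eps)+\eps v'(1)\,y_\eps'(-\eps)+O(\eps^{3/2}).\label{eq:slope}
\end{align}
\textup{(iii)} We have $d'(\pm\eps)=\pm\rmi k\,d(\pm\eps)$ and
\begin{equation}\label{eq:norm}
   \|d\|^2=\frac{|d(-\eps)|^2+|d(\eps)|^2}{2\Im k}+\int_{-\eps}^{\eps}|d|^2\,\rmd x .
\end{equation}
\end{lem}

\begin{proof}
(i) By self-adjointness, $\|y_\eps\|$ and $\|y\|$ do not exceed $|\Im z|^{-1}$. Hence $h:=f+zy_\eps$ and $f+zy$ also have norms $O(1)$. Since $-y_\eps''=h$ for $|x|>\eps$ and $-y''=f+zy$ for $x\ne0$, the bounds follow from~\eqref{eq:Sobolev}. To get~\eqref{eq:y}, integrate $y'$ and $y''$ from $0$ to $\pm x$, using the Cauchy--Schwarz inequality for~$y''$.

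(ii) The function $w(\xi)=y_\eps(\eps\xi)$ solves $-w''+Vw=\eps^2h(\eps\xi)$. Variation of constants gives
\[
   y_\eps(\eps\xi)=u(\xi)\,y_\eps(-\eps)+\eps v(\xi)\,y_\eps'(-\eps)
   +\eps^2\int_{-1}^{\xi}\bigl(u(\xi)v(s)-v(\xi)u(s)\bigr)h(\eps s)\,\rmd s .
\]
The last term and its $\xi$-derivative are $O(\eps^{3/2})$ on $[-1,1]$, because $u,v\in C^1[-1,1]$ and $\int_{-1}^1|h(\eps s)|\,\rmd s\le(2/\eps)^{1/2}\|h\|$. As $y_\eps'(-\eps)=O(1)$ by~(i), we obtain~\eqref{eq:value}. Differentiation at $\xi=1$ gives~\eqref{eq:slope}.

(iii) For $|x|>\eps$ the function $d$ is a square integrable solution of $-d''=k^2d$. Therefore $d(x)=d(\pm\eps)\,e^{\rmi k(|x|-\eps)}$ for $\pm x\ge\eps$, and both claims follow.
\end{proof}

\begin{thm}\label{thm:res}
If $V$ is resonant, then for every non-real $z$
\[
   \bigl\|(S_\eps-z)^{-1}-(S(\theta)-z)^{-1}\bigr\|=O(\eps^{1/2}).
\]
\end{thm}

\begin{proof}
Since $u(1)=\theta$, $u'(1)=0$ and $v'(1)=\theta^{-1}$, relations \eqref{eq:value} and \eqref{eq:slope} give
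\[
   y_\eps(\eps)-\theta y_\eps(-\eps)=O(\eps),\qquad
   \theta y_\eps'(\eps)-y_\eps'(-\eps)=O(\eps^{1/2}).
\]
By \eqref{eq:interface} and~\eqref{eq:y}, the same two estimates hold for $y$, and hence for~$d$. As $d'(\pm\eps)=\pm\rmi k\,d(\pm\eps)$, for $d$ they read
\[
   d(\eps)-\theta d(-\eps)=O(\eps),\qquad \theta d(\eps)+d(-\eps)=O(\eps^{1/2}).
\]
This system has determinant $1+\theta^2\ge1$, so $d(\pm\eps)=O(\eps^{1/2})$. On $(-\eps,\eps)$ we have $d=O(1)$ by (i) and~\eqref{eq:value}. Thus \eqref{eq:norm} yields $\|d\|^2=O(\eps)$, uniformly for $\|f\|\le1$.
\end{proof}

\section{Non-Resonant Case}\label{sec:nonres}

Here Lemma~\ref{lem:main} shows that $y_\eps$ is small on the whole support of the potential.

\begin{thm}\label{thm:nonres}
If $V$ is not resonant, then for every non-real $z$
\[
   \bigl\|(S_\eps-z)^{-1}-(S_-\oplus S_+-z)^{-1}\bigr\|=O(\eps).
\]
\end{thm}

\begin{proof}
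Now $u'(1)\ne0$, and $y_\eps'(\pm\eps)=O(1)$ by~(i), so \eqref{eq:slope} forces $y_\eps(-\eps)=O(\eps)$. By~\eqref{eq:value}, $y_\eps=O(\eps)$ on $[-\eps,\eps]$. The same is true of $y$, by~\eqref{eq:y} and $y(0\pm)=0$. Hence $d=O(\eps)$ on this closed interval, and \eqref{eq:norm} yields $\|d\|^2=O(\eps^2)$, uniformly for $\|f\|\le1$.
\end{proof}

This completes the proof of the convergence theorem of~\cite{GH}.

\section{Can the rates be improved?}\label{sec:exact}

If $V=0$, then $S_\eps=S_0$. In every other case the same formulae show that the answer is no.

\begin{prop}
Assume that $V$ is not zero almost everywhere. Put $\gamma=\frac12$ if $V$ is resonant and $\gamma=1$ otherwise. Then for every non-real $z$
\[
   \liminf_{\eps\to0}\,\eps^{-\gamma}\bigl\|(S_\eps-z)^{-1}-(S_0-z)^{-1}\bigr\|>0 .
\]
\end{prop}

\begin{proof}
We choose a fixed $y\in\dom S_0$, scaled so that $f=(S_0-z)y$ has norm one.

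\emph{The resonant case.} Take $y$ with $y(0-)\ne0$, and let $u_0$ equal $1$ on $[-1,0)$ and $\theta$ on $(0,1]$. We have seen that $d(-\eps)\to0$, so $y_\eps(-\eps)\to y(0-)$. By \eqref{eq:y} and~\eqref{eq:value},
\[
   \frac1\eps\int_{-\eps}^\eps|d|^2\,\rmd x\to|y(0-)|^2\int_{-1}^1|u-u_0|^2\,\rmd\xi .
\]
Since $u$ is continuous, the limit can vanish only if $u\equiv1$, that is, only if $V=0$.

\emph{The non-resonant case.} Take $y$ vanishing for $x<0$, with $y'(0+)\ne0$. Since $d'(\pm\eps)=\pm\rmi k\,d(\pm\eps)=O(\eps)$, we have $y_\eps'(\eps)\to y'(0+)$ and $y_\eps'(-\eps)\to0$. Then \eqref{eq:slope} gives
\[
   \eps^{-1}d(-\eps)=\eps^{-1}y_\eps(-\eps)\to y'(0+)/u'(1)\ne0 .
\]

In both cases the claim now follows from~\eqref{eq:norm}.
\end{proof}

\section{$\delta'$-like potentials and an example}

Let $\Psi$ be a real integrable function supported in $[-1,1]$. Following~\cite{GM,GH}, denote by $\Sigma_\Psi$ the set of real $\alpha$ for which $\alpha\Psi$ is resonant, and by $\theta_\Psi(\alpha)$ the corresponding value of~$\theta$. Theorems~\ref{thm:res} and~\ref{thm:nonres} with $V=\alpha\Psi$ give the second form of the result of~\cite{GH}.

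\begin{thm}
As $\eps\to0$, the operators $-\rmd^2/\rmd x^2+\alpha\eps^{-2}\Psi(x/\eps)$ converge in the norm resolvent sense to $S(\theta_\Psi(\alpha))$ if $\alpha\in\Sigma_\Psi$, and to $S_-\oplus S_+$ if $\alpha\in\Real\setminus\Sigma_\Psi$.
\end{thm}

No condition on the moments of $\Psi$ is needed, so all $\delta'$-like profiles are covered. As an illustration, take a step profile of the kind studied in~\cite{Christiansen}: $\Psi=1$ on $(-1,0)$ and $\Psi=-1$ on $(0,1)$. It has mean zero and first moment~$-1$. For $\alpha=\varkappa^2$ with $\varkappa>0$,
\[
   u(\xi)=\cosh\varkappa\,\cos\varkappa\xi+\sinh\varkappa\,\sin\varkappa\xi,\qquad 0\le\xi\le1 .
\]
Thus $u'(1)=0$ if and only if $\tan\varkappa=\tanh\varkappa$. At the roots of this equation the limit is $S(\theta)$ with $\theta=\cosh\varkappa/\cos\varkappa$, and the resolvents converge at the exact rate $\eps^{1/2}$. For all other $\varkappa>0$ the half-lines decouple at the exact rate~$\eps$.

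\end{document}
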